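\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\uvp}{\underline\varphi}
\newcommand{\uchi}{\underline\chi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\ddc}{dd^c}

\title{Sharp convergence rates for the $J$-flow in the boundary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the $J$-flow converges when the K\"ahler classes are semistable but not stable and the singular limit has a bounded potential. If the null locus has codimension $k$, then away from it the potentials converge at rate $t^{-k}$ and the metrics at rate $t^{-k-1}$, and the energy decays at rate $t^{-k-2}$. In every such class, all three exponents are attained on an open set of initial data, for which the potentials also fail to converge uniformly. Under the smooth boundary cone condition, which includes the setting of Fang, Lai, Song, and Weinkove on surfaces, the optimal rates are $t^{-1}$, $t^{-2}$, and $t^{-3}$.
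\end{abstract}
\maketitle

\section{Introduction}

\subsection{The flow and main question}
Let $X$ be a compact connected K\"ahler manifold of dimension $n\ge2$. Let $\chi$ and $\omega$ be K\"ahler forms, scaled so that $\int_X\chi^n=n\int_X\chi^{n-1}\wedge\omega$. Write $\chi_\vp=\chi+\ddc\vp$, and let $\cH$ be the set of smooth $\vp$ with $\chi_\vp>0$. This paper concerns the $J$-flow
\begin{equation}\label{flow}
 \partial_t\vp=F(\chi_\vp):=1-\tr_{\chi_\vp}\omega,\qquad \vp(0)=\vp_0\in\cH .
\end{equation}
It was introduced by Donaldson \cite{Do} as a moment map flow and by Chen \cite{Ch00} in connection with the Mabuchi energy, and it exists for all time \cite{Ch04}. Its energy is
\[
 E(t)=\int_X F(\chi(t))^2\,d\mu(t),\qquad\text{where }\chi(t)=\chi_{\vp(t)},\quad \mu(t)=\frac{\chi(t)^n}{\int_X\chi^n}.
\]

The behavior of \eqref{flow} is governed by the inequalities
\begin{equation}\label{semistable}
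 \int_V\big(\chi^p-p\,\chi^{p-1}\wedge\omega\big)\ge0
 \qquad\text{for irreducible } V\subset X,\quad 1\le p=\dim V<n.
\end{equation}
The flow converges smoothly on $X$ exactly when all of them are strict \cite{We,SW,LS,GC,DP,So}. It is then uniformly parabolic, and the convergence is exponential. We study the \emph{boundary case}, in which \eqref{semistable} holds and is an equality for some $V$. Such a $V$ is called null, and the union $N$ of all null subvarieties is the \emph{null locus}.

The boundary case was treated under Calabi symmetry in \cite{FL,DMS}, and on surfaces, under a semipositivity assumption, by Fang, Lai, Song, and Weinkove \cite{FLSW}. The general qualitative picture is due to Murakami \cite{Mu}, Fang and Ma \cite{FM}, and Liu \cite{Liu2,Liu3}. The set $N$ is analytic, and $\chi(t)$ converges smoothly on $X\setminus N$ to a K\"ahler current $T$ that does not depend on $\vp_0$. We assume throughout that
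\begin{equation}\label{B}
 T=\chi+\ddc u\quad\text{with } u \text{ bounded},
\end{equation}
and we set
\[
 k=\operatorname{codim}N\in\{1,\dots,n-1\}.
\]
Assumption \eqref{B} holds under the \emph{smooth boundary cone condition}, which asks that
\begin{equation}\label{cone}
 \chi_\vp^{\,n-1}-(n-1)\chi_\vp^{\,n-2}\wedge\omega\ge0\qquad\text{for some }\vp\in\cH .
\end{equation}
This is proved in \cite{FLSW} for $n=2$ and by Fu and Zhang \cite[Theorem 1.4]{FZ} for $n\ge3$. Under \eqref{cone} all null subvarieties are divisors, so $k=1$; see \cite{Liu1,FZ}. Examples with $k\ge2$ come from the Calabi ansatz on projective bundles \cite{FL,DMS}.

These convergence theorems rest on compactness and uniqueness, and to our knowledge no rate has been established in the boundary case. Our first result supplies one.

\begin{theorem}\label{t.upper}
Assume that we are in the boundary case and that \eqref{B} holds. For every $\vp_0\in\cH$ there is a function $\vp_\infty$, equal to $u$ plus a constant, such that for every compact $K\subset X\setminus N$, every $m\ge0$, and all $t\ge1$,
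\[
 \|\vp(t)-\vp_\infty\|_{C^m(K)}\le\frac{C}{t^{k}},\qquad
 \|\chi(t)-T\|_{C^m(K)}\le\frac{C}{t^{k+1}},\qquad
 E(t)\le\frac{C}{t^{k+2}}.
\]
\end{theorem}

\subsection{The effect of the null locus}
None of the three exponents can be improved, on any manifold or in any class covered by Theorem \ref{t.upper}.

\begin{theorem}\label{t.lower}
Under the assumptions of Theorem \ref{t.upper}, there are a compact set $K_0\subset X\setminus N$ and a nonempty $C^2$-open set $\cU\subset\cH$ such that, for every $\vp_0\in\cU$,
\[
 \limsup_{t\to\infty}t^{k}\|\vp(t)-\vp_\infty\|_{C^0(K_0)}>0,\qquad
 \limsup_{t\to\infty}t^{k+1}\|\chi(t)-T\|_{C^0(K_0)}>0,\qquad
 \liminf_{t\to\infty}t^{k+2}E(t)>0.
\]
Moreover, $\liminf_{t\to\infty}\sup_{X\setminus N}|\vp(t)-\vp_\infty|>0$.
\end{theorem}

\begin{corollary}
In the boundary case under \eqref{cone}, and in particular in that of \cite{FLSW}, the optimal rates for the potential, the metric, and the energy are $t^{-1}$, $t^{-2}$, and $t^{-3}$.
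\end{corollary}

Here is an informal explanation of the exponents. Let $y$ be comparable to $\log(1/\operatorname{dist}(\cdot,N))$. If $\vp_0$ has a deep well along a null subvariety, the flow cannot fill it. The well only narrows, and at time $t$ its wall is spread over $y\lesssim t$. A wall of slope $1/t$ in the variable $y$ carries Monge--Amp\`ere mass $t^{-k}$. There $\partial_t\vp$ has size $1/t$, which gives $E\sim t^{-k-2}$. The flow conserves the Aubin--Mabuchi energy, so the rest of the potential compensates by a shift of size $t^{-k}$. The metric does not see this shift, only its velocity $t^{-k-1}$.

We do not claim that every solution is this slow. We also do not treat unstable classes, or semistable classes in which \eqref{B} fails.

\subsection{The defect function}
The function $f=\partial_t\vp=1-\tr_{\chi(t)}\omega$ measures the failure of $\chi(t)$ to be stationary. It is insensitive to the unknown constant in $\vp_\infty$, and it solves a linear parabolic equation. The rate for the metric comes from the following estimate.

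\begin{theorem}\label{t.defect}
In the setting of Theorem \ref{t.upper},
\[
 \|f(t)\|_{C^m(K)}+\int_X|f(t)|\,d\mu(t)\le\frac{C}{t^{k+1}}\qquad\text{for } t\ge1.
\]
\end{theorem}

Liu \cite{Liu3} showed that $f\to0$ uniformly, without a rate. Geodesic convexity and the boundedness of $\vp$ give $E=O(t^{-2})$, which is never the optimal order. Rates for other moment map flows have been obtained from {\L}ojasiewicz inequalities near a smooth critical point \cite{CS,Lam}. No such point is available here, and the ellipticity of \eqref{flow} degenerates along $N$ as $t\to\infty$.

\subsection{Key elements of the proof}
The volume forms $\mu(t)$ solve the adjoint of the linearized flow, and a strict subsolution with poles on $N$ gives a Lyapunov function comparable to $y$. Together with the bound $\mu(t)(y>Y)\le CY^{-k}$, this shows that the linearized flow, damped on a compact set, loses its mass at rate $t^{-k}$. On the compact set, the Harnack inequality gains a fixed factor on every time interval $[t,(1+\eps)t]$, and for small $\eps$ this beats any given power of $t$.

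We apply this scheme first to the difference of two solutions. That gives the rate for the potential, and then, by convexity, the rate for $E=\|f\|_{L^2}^2$. A duality argument turns this $L^2$ bound into the input for a second application, now to $f$ itself. For the lower bounds, we use that the Aubin--Mabuchi energy of a null subvariety cannot increase along the flow.

Lyapunov functions combined with mixing on a compact set are standard for Markov processes \cite{DFG}. Passing from $L^2$ to pointwise bounds by duality goes back to Nash \cite{Na}, and Patterson \cite{Pa} does this for a defect function to obtain convergence rates to traveling waves.

\subsection{Organization of the paper}
Section \ref{s.prelim} collects the results that we quote, constructs the Lyapunov function, and estimates the volume near $N$. Theorems \ref{t.upper} and \ref{t.defect} are proved in Section \ref{s.upper}, and Theorem \ref{t.lower} in Section \ref{s.lower}. The appendix derives the adjoint identity.

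\subsection{Notation}
We use $\ddc=i\partial\bar\partial$ and $\mu_\vp=\chi_\vp^n/\int_X\chi^n$. If a positive form $\eta$ has eigenvalues $\lambda_1\le\dots\le\lambda_n$ with respect to $\omega$, we put
\[
 P(\eta)=\sum_{i<n}\lambda_i^{-1},\qquad L_\eta w=\frac{d}{dr}\Big|_{r=0}F(\eta+r\,\ddc w).
\]
The operator $L_\eta$ is elliptic and has no lower order terms. Along a solution we write $L=L_{\chi(t)}$. Objects attached to a solution $\vp'$ or $\vp^\pm$ carry the same superscript. Constants $c,C>0$ may depend on the geometry, the initial data, $K$, and $m$. They never depend on time, and they are unchanged when a solution is replaced by a forward time translate.

\section{The linearized flow and a weight function}\label{s.prelim}

\subsection{Known results}
We use the following description of the boundary case. Part (i) is in \cite{FM,Liu2}. Parts (ii) and (iii) are \cite[Theorems 1.1, 1.2, and 1.4]{Liu3} and the consequence stated after the last of these.

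\begin{theorem}\label{t.known}
In the boundary case, the following hold.
\begin{enumerate}[(i)]
\item $N$ is a proper analytic set, and each of its irreducible components is null.
\item There is a K\"ahler current $T\in[\chi]$, smooth with $F(T)=0$ on $X\setminus N$, such that every solution of \eqref{flow} satisfies $\chi(t)\to T$ in $C^\infty_{\rm loc}(X\setminus N)$.
\item There are $\kappa\in(0,1/3)$ and a K\"ahler current $B=\chi+\ddc\rho$ that is smooth and satisfies $P(B)\le1-3\kappa$ on $X\setminus N$. On a modification $\pi:X'\to X$ we have $\pi^*B=\beta+[D]$, where $\beta$ is a smooth closed semipositive form and $D$ is an effective real divisor with support $\pi^{-1}(N)$.
\end{enumerate}
\end{theorem}

Blowing up further, we take the support of $D$ to have simple normal crossings. We normalize $\rho\le-2$ and set $y=-\rho$. Locally on $X'$, we have $y\circ\pi=-\sum a_i\log|z_i|^2+(\text{smooth})$ with $a_i>0$. Since $|\partial(y\circ\pi)|\le C|\partial y|_\omega\circ\pi$, it follows that
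\begin{equation}\label{snc}
 |\partial y|_\omega\ge ce^{cy}\ \text{ near } N,\qquad \operatorname{vol}_{X'}\{y\circ\pi\ge Y\}\le Ce^{-cY}.
\end{equation}

Next we record some standard properties of \eqref{flow}. The operator $F$ is concave:
\begin{equation}\label{concave}
 F(\eta+\ddc w)\le F(\eta)+L_\eta w\qquad\text{if }\eta>0\text{ and }\eta+\ddc w>0.
\end{equation}
Hence any two solutions satisfy
\begin{equation}\label{difference}
 (\partial_t-L')(\vp-\vp')\le0,\qquad \partial_t(\vp-\vp')=\bar L(\vp-\vp'),\qquad \bar L:=\int_0^1L_{r\chi(t)+(1-r)\chi'(t)}\,dr.
\end{equation}
For every smooth $w$, Appendix \ref{a.adjoint} gives
\begin{equation}\label{adjoint}
 \frac{d}{dt}\int_Xw\,d\mu(t)=\int_X(\partial_t-L)w\,d\mu(t).
\end{equation}
The defect satisfies $\partial_tf=Lf$ and $\int f\,d\mu=0$. By the maximum principle, $f$ is bounded and
\begin{equation}\label{lowermetric}
 \chi(t)\ge\Theta^{-1}\omega,\qquad \Theta=\sup_X\tr_{\chi(0)}\omega .
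\end{equation}
By \eqref{adjoint} with $w=f^2$, the energy $E$ is nonincreasing.

The Aubin--Mabuchi energy $I$ is defined on bounded $\chi$-plurisubharmonic functions by $I(0)=0$ and
\begin{equation}\label{Idef}
 I(\vp)-I(\vp')=\frac{1}{(n+1)\int_X\chi^n}\sum_{j=0}^n\int_X(\vp-\vp')\,\chi_\vp^j\wedge\chi_{\vp'}^{n-j}.
\end{equation}
It is constant along the flow. It is also concave (see \cite{GZ}), so that
\begin{equation}\label{Iconcave}
 \int_X(\vp-\vp')\,d\mu_\vp\le I(\vp)-I(\vp')\le\int_X(\vp-\vp')\,d\mu_{\vp'}.
\end{equation}

\subsection{The Lyapunov function}

\begin{lemma}\label{l.weight}
There are $Y_0>\inf y$ and a smooth function $\uvp$ on $X\setminus N$ such that $y\le-\uvp\le2y$, the form $\uchi=\chi_{\uvp}$ is positive, and
\[
 F(\uchi)\ge-1\ \text{ on } X\setminus N,\qquad F(\uchi)\ge\kappa\ \text{ on }\{Y_0\le y<\infty\}.
\]
\end{lemma}
\begin{proof}
Let $\uvp=-y-\eps\log y$. Since $P(B)\le1$, we have $B\ge\omega\ge c\chi$. Therefore
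\[
 \uchi=B+\frac\eps y(B-\chi)+\eps\,\frac{i\partial y\wedge\bar\partial y}{y^2}\ \ge\ (1-C\eps)B+\eps\,\frac{i\partial y\wedge\bar\partial y}{y^2}.
\]
For small $\eps$ this gives $P(\uchi)\le1-2\kappa$. Hence the largest eigenvalue $\lambda_n$ of $\uchi$ is at least $1$, and $F(\uchi)\ge2\kappa-1/\lambda_n$. Finally, $\lambda_n\ge\eps|\partial y|^2_\omega/y^2$, which tends to infinity at $N$ by \eqref{snc}.
\end{proof}

For any solution, \eqref{concave} gives
\begin{equation}\label{super}
 (\partial_t-L)(\vp-\uvp)=F(\chi(t))+L(\uvp-\vp)\ge F(\uchi)\qquad\text{on }X\setminus N.
\end{equation}
The same holds for the stationary solution $u$, with $L_T$ in place of $L$.

It follows, as in \cite{FLSW}, that every solution is bounded. Indeed, $\vp-u-\eps(u-\uvp+t)$ is a subsolution of $\partial_t-L_T$, and $u-\vp-\eps(\vp-\uvp+t)$ is a subsolution of $\partial_t-L$. Both tend to $-\infty$ at $N$. Applying the maximum principle and letting $\eps\to0$ yields $\sup|\vp(t)-u|\le\sup|\vp_0-u|$.

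Set $K_0=\{y\le2Y_0\}$. Fix a smooth $\zeta:X\to[0,1]$, supported in $K_0$, with $\zeta=1$ on $\{y\le Y_0\}$. By \eqref{super}, the function $v=\vp-\uvp+\sup_{X\times[0,\infty)}|\vp|$ satisfies
\begin{equation}\label{lyapunov}
 2\le y\le v\le Cy,\qquad(\partial_t-L+\zeta)v\ge\kappa\qquad\text{on }X\setminus N.
\end{equation}

\subsection{The volume near the null locus}
This is the only place where $k$ enters the upper bounds.

\begin{lemma}\label{l.tail}
If $\vp\in\cH$ and $|\vp|\le M$, with $M\ge1$, then $\mu_\vp(y>Y)\le C_MY^{-k}$ for all $Y>0$.
\end{lemma}
\begin{proof}
We may assume that $\eps=4M/Y\le1$. The function $w=\max\{2M-\eps y,-2M\}$ is bounded and $\chi$-plurisubharmonic. We have $w<\vp$ on $\{y>Y\}$ and $w=2M-\eps y>\vp$ on $\{y<Y/4\}$. By the Bedford--Taylor comparison principle \cite{GZ},
\[
 \mu_\vp(y>Y)\le\mu_\vp(w<\vp)\le\mu_w(w<\vp)\le1-\frac1{\int_X\chi^n}\int_{\{y<Y/4\}}\big((1-\eps)\chi+\eps B\big)^n.
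\]
Let $j<k$. Since $\dim N<n-j$, the form $\pi^*\chi^{n-j}$ restricts to zero on $D$. As $[\beta]=[\pi^*\chi]-[D]$, this gives $\int_{X'}\pi^*\chi^{n-j}\wedge\beta^j=\int_X\chi^n$. By \eqref{snc},
\[
 \int_{\{y<Y/4\}}\chi^{n-j}\wedge B^j\ge\int_X\chi^n-Ce^{-cY}.
\]
Expand the $n$-th power and discard the nonnegative terms with $j\ge k$. The remaining binomial weights sum to at least $1-C\eps^k$. Thus $\mu_\vp(y>Y)\le C\eps^k+Ce^{-cY}$.
\end{proof}

\subsection{Local estimates}
By Theorem \ref{t.known}(ii), on compact subsets of $X\setminus N$ the forms $\chi(t)$ are uniformly equivalent to $\omega$ and bounded with all derivatives. Hence the interior Schauder estimates and the Harnack inequality \cite{Li} hold uniformly in time for $L$, $L-\zeta$, and $\bar L$. This includes the operator $\bar L$ formed from $\chi(t)$ and $T$.

Since $X\setminus N$ is connected, every compact $K\subset X\setminus N$ lies in a compact $K'\subset X\setminus N$ with the following property. If $z\ge0$ solves one of these parabolic equations on $K'\times[t-1,t+1]$, then
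\begin{equation}\label{harnack}
 \max_Kz(t)\le C_K\min_Kz(t+1).
\end{equation}
We take $C_K\ge1$. By \eqref{lowermetric}, $\int\zeta\,d\mu(t)\ge c$. Applying \eqref{harnack} to $K\cup K_0$, we see that a solution $z\ge0$ of $\partial_tz=(L-\zeta)z$ on $X\times[t-1,t+1]$ satisfies
\begin{equation}\label{L1Linf}
 \max_Kz(t)\le C\int_X\zeta\,z(t+1)\,d\mu(t+1).
\end{equation}

\section{Convergence rates}\label{s.upper}
Let $S_{s,t}$ be the solution operator of $\partial_tz=(L-\zeta)z$ on $X$, from time $s$ to time $t$. It is given by a positive kernel, and $S_{s,t}1\le1$. By \eqref{adjoint},
\begin{equation}\label{mass}
 \frac{d}{dt}\int_XS_{s,t}g\,d\mu(t)=-\int_X\zeta\,S_{s,t}g\,d\mu(t),
 \qquad\text{so}\qquad \int_XS_{s,t}g\,d\mu(t)\le\int_Xg\,d\mu(s)\ \text{ for } g\ge0.
\end{equation}
Theorems \ref{t.upper} and \ref{t.defect} follow from two lemmas. The first measures the loss of mass under $S$.

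\begin{lemma}\label{l.damped}
For all $s\ge0$ and $\tau>0$,
\begin{equation}\label{survival}
 \int_XS_{s,s+\tau}1\,d\mu(s+\tau)\le C\tau^{-k}.
\end{equation}
Moreover, for each $\tau>0$ there are arbitrarily large $s$ such that
\begin{equation}\label{flux}
 \int_X\zeta\,S_{s,s+\tau}1\,d\mu(s+\tau)\le C\tau^{-k-1}.
\end{equation}
\end{lemma}

The second transfers decay from the damped equation to the undamped one.

\begin{lemma}\label{l.transfer}
Let $\vp^+$ and $\vp^-$ solve \eqref{flow}, and let $\bar L$ be formed from them as in \eqref{difference}. Let $b>0$, and let $w$ be a bounded smooth solution of $\partial_tw=\bar Lw$ on $X\times[0,\infty)$ such that
\begin{enumerate}[(a)]
\item $(\partial_t-L^\pm)(\pm w)\le0$;
\item $\int w(t)\,d\mu^-(t)\le0\le\int w(t)\,d\mu^+(t)$ for all $t$;
\item for each $\eps\in(0,1)$, we have $\int S^\pm_{s,t}|w(s)|\,d\mu^\pm(t)\le C_\eps s^{-b}$ whenever $s\ge1$ and $t\ge(1+\eps)s$.
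\end{enumerate}
Then, for every compact $K\subset X\setminus N$, every $m$, and all $t\ge1$,
\[
 \|w(t)\|_{C^m(K)}+\int_X|w(t)|\,\big(d\mu^+(t)+d\mu^-(t)\big)\le Ct^{-b}.
\]
\end{lemma}

We prove the lemmas in Sections \ref{ss.damped} and \ref{ss.transfer}, after deducing the theorems.

\begin{proof}[Proof of Theorems \ref{t.upper} and \ref{t.defect}]
Let $M=\sup_{X\times[0,\infty)}|\vp|$.

\emph{Step 1: the potential.} Let $\vp'$ be a solution with $I(\vp')=I(\vp)$. Take $w=\vp-\vp'$, $\vp^+=\vp'$, and $\vp^-=\vp$. Then (a) follows from \eqref{difference} and (b) from \eqref{Iconcave}. Since $w$ is bounded, (c) holds with $b=k$ by \eqref{survival}. Therefore
\begin{equation}\label{twosolutions}
 \|\vp(t)-\vp'(t)\|_{C^m(K)}+\int_X|\vp(t)-\vp'(t)|\,\big(d\mu(t)+d\mu'(t)\big)\le Ct^{-k}.
\end{equation}
This applies to $\vp'=\vp(\cdot+\sigma)$, with $C$ independent of $\sigma>0$. Hence $\vp(t)$ converges on $X\setminus N$ to some $\vp_\infty$, at the claimed rate. The difference $\vp_\infty-u$ is bounded and pluriharmonic on $X\setminus N$. It therefore extends across $N$ and is constant.

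\emph{Step 2: the energy.} Let $J$ be the functional on $\cH$ with differential $\delta J=-\int\delta\vp\,F(\chi_\vp)\,d\mu_\vp$, so that $\frac{d}{dt}J(\vp(t))=-E(t)$. Let $d_2$ be the Mabuchi distance, that is, the infimum of $\int\|\partial_s\vp_s\|_{L^2(\mu_{\vp_s})}ds$ over smooth paths. Two points of $\cH$ are joined by a $C^{1,1}$ geodesic whose constant speed is their distance \cite{ChSp}, and $J$ is convex along it \cite{Ch00}. Consequently,
\[
 J(\vp)-J(\vp')\le\|F(\chi_\vp)\|_{L^2(\mu_\vp)}\,d_2(\vp,\vp')\qquad\text{for }\vp,\vp'\in\cH.
\]
By Darvas \cite[Theorem 3]{Da}, we also have
\begin{equation}\label{darvas}
 c\,d_2(\vp,\vp')^2\le\int_X(\vp-\vp')^2\,(d\mu_\vp+d\mu_{\vp'})\le C\,d_2(\vp,\vp')^2.
\end{equation}
Since $|\vp|\le M$, \eqref{twosolutions} and \eqref{darvas} give $d_2(\vp(t),\vp(t+\sigma))^2\le Ct^{-k}$. Letting $\sigma\to\infty$, we find that $G(t)=\int_t^\infty E$ is finite and
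\[
 G(t)^2\le Ct^{-k}E(t)=-Ct^{-k}G'(t).
\]
Thus $(1/G)'\ge ct^k$ as long as $G>0$, and so $G(t)\le Ct^{-k-1}$. As $E$ is nonincreasing, $E(t)\le2G(t/2)/t\le Ct^{-k-2}$.

\emph{Step 3: the defect.} Take $w=f$ and $\vp^\pm=\vp$, so that (a) and (b) hold with equality. Apply the Cauchy--Schwarz inequality to the positive functional $g\mapsto\int S_{s,t}g\,d\mu(t)$. By \eqref{mass} and \eqref{survival},
\[
 \int_XS_{s,t}|f(s)|\,d\mu(t)\le E(s)^{1/2}\Big(\int_XS_{s,t}1\,d\mu(t)\Big)^{1/2}\le Cs^{-\frac{k+2}2}(t-s)^{-\frac k2}.
\]
So (c) holds with $b=k+1$, and Lemma \ref{l.transfer} gives Theorem \ref{t.defect}.

\emph{Step 4: the metric.} Let $K\supset K_0$ be compact, let $K'$ be as in \eqref{harnack}, and fix $t\ge4$. By Step 3, $|f|\le\delta:=Ct^{-k-1}$ on $K'\times[t/2,\infty)$. Put $\vp'=\vp(\cdot+\sigma)$, $w=\vp-\vp'$, and $a_\sigma=\max_Kw(t)$. For $s\in[t/2,t]$, the function
\[
 W(s)=w(s)-a_\sigma-2\delta(t-s)
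\]
is nonpositive on $K$, which contains the support of $\zeta$. Hence $(\partial_s-L'+\zeta)W\le2\delta$ by \eqref{difference}, and $W(t/2)\le4M$. By \eqref{lyapunov} and the maximum principle,
\[
 W(s)\le\frac{2\delta}{\kappa}\,v'(s)+4M\,S_{\sigma+t/2,\,\sigma+s}1\qquad\text{on }X\setminus N.
\]
By \eqref{flux} with $\tau=t/2+1$ and by \eqref{L1Linf}, there are arbitrarily large $\sigma$ for which $S_{\sigma+t/2,\sigma+t}1\le C\delta$ on $K'$. Take $s=t$ and let $\sigma\to\infty$ through such values. With $\psi=\vp-\vp_\infty$ and $a=\max_K\psi(t)$, we obtain
\[
 \psi(t)\le a+C\delta\qquad\text{on }K'.
\]

Since $|\partial_s\psi|\le\delta$ on $K'$, after enlarging $C$ the function $z=a+C\delta-\psi$ is nonnegative on $K'\times[t-2,t]$. It solves $\partial_sz=\bar Lz$, with $\bar L$ formed from $\chi(s)$ and $T$, and $\min_Kz(t)=C\delta$. By \eqref{harnack}, $\max_Kz(t-1)\le C\delta$. Using $|\partial_s\psi|\le\delta$ again, we get $|\psi-a|\le C\delta$ on $K\times[t-1,t]$. The Schauder estimates now bound $\chi(t)-T=\ddc(\psi(t)-a)$ by $C\delta$ in $C^m$ on compact subsets of the interior of $K$. Since $K$ is arbitrary, this finishes the proof.
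\end{proof}

\subsection{The damped equation: proof of Lemma \ref{l.damped}}\label{ss.damped}
By \eqref{lyapunov}, the function $(s+\tau-t)/\tau+v(t)/(\kappa\tau)$ is a supersolution of $\partial_t-L+\zeta$ on $(X\setminus N)\times[s,s+\tau]$. It is at least $1$ at $t=s$, and it tends to $+\infty$ at $N$. Hence $S_{s,s+\tau}1\le C_1y/\tau$. With $\theta=2^{-k-1}$, this implies
\[
 S_{s,s+\tau}1\le\theta+\mathbf 1_{\{y>\theta\tau/C_1\}}.
\]
Let $Q(\tau)$ be the supremum over $s$ of the left side of \eqref{survival}. Apply $S_{s+\tau,s+2\tau}$ to the last inequality and integrate. By \eqref{mass} and Lemma \ref{l.tail},
\[
 Q(2\tau)\le\theta\,Q(\tau)+C\tau^{-k},\qquad\text{that is,}\qquad(2\tau)^kQ(2\tau)\le\tfrac12\tau^kQ(\tau)+C.
\]
Since $Q\le1$, the function $\tau^kQ(\tau)$ is bounded. This is \eqref{survival}.

For \eqref{flux}, let $\Phi(s,t)=\int\zeta\,S_{s,t}1\,d\mu(t)$. By \eqref{mass}, $\int_{\tau/2}^\tau\Phi(s,s+r)\,dr\le Q(\tau/2)$. Also, $\Phi$ is nondecreasing in $s$, because $S_{s,t}1=S_{s',t}S_{s,s'}1\le S_{s',t}1$ for $s\le s'\le t$. Thus, for every $a\ge\tau$,
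\[
 \frac\tau2\int_a^{a+\tau}\Phi(t-\tau,t)\,dt\le\int_a^{a+\tau}\!\!\int_{\tau/2}^\tau\Phi(t-r,t)\,dr\,dt\le2\tau\,Q(\tau/2).
\]
Some $t\in[a,a+\tau]$ therefore satisfies $\Phi(t-\tau,t)\le4Q(\tau/2)/\tau\le C\tau^{-k-1}$. \qed

\subsection{Removing the damping: proof of Lemma \ref{l.transfer}}\label{ss.transfer}
By Lemma \ref{l.tail}, we may enlarge $K$ so that $K\supset K_0$ and $\mu^\pm(t)(K)\ge3/4$ for all $t$. Let $K'$ be as in \eqref{harnack}, and set
\[
 A(s)=\sup_{t\ge s}\max_K|w(t)|.
\]
Fix $\eps\in(0,1)$ and $s\ge2/\eps$, and write $A=A(s)$. For $t\ge s$, the function $\pm w-A$ is nonpositive on the support of $\zeta$. By (a), it is a subsolution of $\partial_t-L^\pm+\zeta$. Hence
\begin{equation}\label{split}
 \pm w(t)\le A+r^\pm(t)\quad\text{on }X,\qquad r^\pm(t):=S^\pm_{s,t}|w(s)|.
\end{equation}
By (c) and \eqref{L1Linf}, there is $\delta=C_\eps s^{-b}$ such that
\[
 \int_Xr^\pm(t)\,d\mu^\pm(t)\le\delta\quad\text{and}\quad\max_{K'}r^\pm(t)\le\delta\qquad\text{for }t\ge(1+\eps)s.
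\]
For such $t$, (b) and \eqref{split} give
\[
 \int_Kw\,d\mu^-\le-\int_{X\setminus K}w\,d\mu^-\le\frac A4+\delta,\qquad\text{so}\qquad\min_Kw(t)\le\frac A3+2\delta.
\]
Thus $z=A+\delta-w$ is a nonnegative solution of $\partial_tz=\bar Lz$ on $K'\times[(1+\eps)s,\infty)$, and $\max_Kz(t)\ge2A/3-\delta$. With $\gamma=2/(3C_K)$, inequality \eqref{harnack} yields
\[
 \max_Kw(t)\le(1-\gamma)A+2\delta\qquad\text{for }t\ge(1+\eps)s+2.
\]
Exchanging the two signs gives the same bound for $-w$. Therefore
\[
 A\big((1+2\eps)s\big)\le(1-\gamma)A(s)+2C_\eps s^{-b}\qquad\text{for }s\ge2/\eps.
\]
The constant $\gamma$ does not depend on $\eps$, so we can fix $\eps$ with $(1+2\eps)^b(1-\gamma)<1$. Iterating shows that $s^bA(s)$ is bounded. As $K$ is arbitrary, the $C^m$ bound follows from the Schauder estimates.

Finally, \eqref{split} with $s=t/2$ bounds $\int w_+\,d\mu^+$ and $\int w_-\,d\mu^-$ by $Ct^{-b}$, where $w_\pm=\max\{\pm w,0\}$. By (b), $\int w_-\,d\mu^+\le\int w_+\,d\mu^+$ and $\int w_+\,d\mu^-\le\int w_-\,d\mu^-$. This gives the integral bound. \qed

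\section{Optimality of the rates}\label{s.lower}
Let $V$ be a component of $N$ of dimension $p=n-k$. It is null by Theorem \ref{t.known}(i). Let $\vp^0$ be the solution with initial datum $0$, and put
\[
 M_0=\sup_{X\times[0,\infty)}|\vp^0|,\qquad\Theta_0=1+2\sup_X\tr_\chi\omega.
\]
For $M\ge1$, let $\cU_M$ be the set of $\vp_0\in\cH$ such that
\[
 \tr_{\chi_{\vp_0}}\omega<\Theta_0,\qquad-M-1<\vp_0<1,\qquad\vp_0<1-M\ \text{ on }V,\qquad I(\vp_0)>-1.
\]
This set is $C^2$-open. In this section, the constants $c_0$ and $C_0$ are independent of $M$ and of $\vp_0\in\cU_M$.

To see that $\cU_M$ is nonempty, take a smooth concave $h:[0,\infty)\to[0,1]$ with $h(0)=0$, $0\le h'\le1$, and $h=1$ on $[2,\infty)$. The function $\vp_0=-Mh(\eps y/M)$ equals $-M$ near $N$ and is smooth on $X$. It satisfies $\ddc\vp_0\ge\eps h'\cdot(B-\chi)\ge-\eps\chi$, so $\chi_{\vp_0}\ge\chi/2$ when $\eps\le1/2$. By \eqref{Iconcave} and Lemma \ref{l.tail}, for every $Y>0$,
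\[
 I(\vp_0)\ge\int_X\vp_0\,d\mu_{\vp_0}\ge-\eps Y-MC_MY^{-k}.
\]
Choosing $Y$ large and then $\eps$ small gives $\vp_0\in\cU_M$.

For $\vp_0\in\cU_M$, the comparison principle gives
\begin{equation}\label{sandwich}
 \vp^0-M-1\le\vp\le\vp^0+1.
\end{equation}
We have $|I(\vp_0)|<1$, and the solution $\vp'=\vp^0+I(\vp_0)$ satisfies $I(\vp')=I(\vp)$. By \eqref{twosolutions}, it has the same limit $\vp_\infty$ as $\vp$. Applying Theorem \ref{t.upper} to $\vp^0$, we obtain
\begin{equation}\label{reference}
 |\vp'|,\ |\vp_\infty|\le M_0+1,\qquad\max_{K_0}|\vp'(t)-\vp_\infty|\le C_0t^{-k}\quad\text{for }t\ge1.
\end{equation}

The next lemma says that the well persists and carries mass of order $t^{-k}$.

\begin{lemma}\label{l.well}
If $M\ge C_0$ and $\vp_0\in\cU_M$, then for all large $t$ the set $\Omega(t)=\{\vp(t)\le1-M/4\}$ satisfies
\[
 \mu(t)(\Omega(t))\ge c_0M^kt^{-k}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.lower}]
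We take $\cU=\cU_M$ with $M$ large. By \eqref{reference}, both $\vp_\infty-\vp(t)$ and $\vp'(t)-\vp(t)$ are at least $M/8$ on $\Omega(t)\setminus N$. This set is nonempty for large $t$, which proves the last assertion of the theorem.

The length of the flow between times $t$ and $t'$ is $\int_t^{t'}E^{1/2}$. By \eqref{darvas}, Fatou's lemma, and Lemma \ref{l.well},
\[
 \int_t^\infty E^{1/2}\ge c\Big(\int_X(\vp_\infty-\vp(t))^2\,d\mu(t)\Big)^{1/2}\ge ct^{-k/2}.
\]
On the other hand, $\int_{Rt}^\infty E^{1/2}\le C(Rt)^{-k/2}$ by Theorem \ref{t.upper}. For a large fixed $R$, we get $Rt\,E(t)^{1/2}\ge\int_t^{Rt}E^{1/2}\ge ct^{-k/2}$. Thus $E(t)\ge ct^{-k-2}$.

Now let $w=\vp-\vp'$ and $\hat\vp=\max\{\vp,\vp'\}$. We use \eqref{Iconcave}, then $I(\vp')=I(\vp)$, and then \eqref{Idef}:
\[
 \int_Xw_+\,d\mu'(t)\ge I(\hat\vp)-I(\vp')=I(\hat\vp)-I(\vp)\ge\frac1{n+1}\int_Xw_-\,d\mu(t)\ge c_0M^{k+1}t^{-k}.
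\]
By \eqref{sandwich}, $w\le2$. Let $A_+=\sup_{s\ge t/2}\max_{K_0}w_+(s)$. As in \eqref{split}, $w(t)\le A_++2S'_{t/2,t}1$. The operator $S'$ and the measures $\mu'$ are those of $\vp^0$. Hence \eqref{survival} gives
\[
 \int_Xw_+\,d\mu'(t)\le A_++C_0t^{-k}.
\]
Combining the last two displays with \eqref{reference}, we find for large $t$ that
\[
 \sup_{s\ge t/2}\|\vp(s)-\vp_\infty\|_{C^0(K_0)}\ge(c_0M^{k+1}-C_0)\,t^{-k}.
\]
We fix $M$ so that the coefficient is positive. Then $\|\vp(t)-\vp_\infty\|_{C^0(K_0)}$ is not $o(t^{-k})$.

Finally, suppose that $\|\chi(t)-T\|_{C^0(K_0)}=o(t^{-k-1})$. Then $\partial_t\vp=F(\chi(t))-F(T)=o(t^{-k-1})$ on $K_0$. Integrating in time contradicts what we have just shown.
\end{proof}

\subsection{Persistence of the well: proof of Lemma \ref{l.well}}
\emph{Step 1: the well on $V$.} Define $I_V$ on $\cH$ by \eqref{Idef}, with $X$ and $n$ replaced by $V$ and $p$. On the regular part of $V$ we have $\tr_{\chi(t)}\omega\ge\tr_{\chi(t)|_V}(\omega|_V)$, as in \cite{LS}. Since $V$ is null,
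\[
 \Big(\int_V\chi^p\Big)\frac{d}{dt}I_V(\vp(t))=\int_V\big(1-\tr_{\chi(t)}\omega\big)\chi(t)^p\le\int_V\big(\chi(t)^p-p\,\chi(t)^{p-1}\wedge\omega\big)=0.
\]
Thus $I_V(\vp(t))\le1-M$ for all $t$. Let $\ell=\vp^0(t)-M-1$. Then $\ell\le\vp(t)$ by \eqref{sandwich}, $I_V(\ell)\ge-M_0-M-1$, and $\chi_\ell\ge\omega/\Theta_0$ by \eqref{lowermetric}. Keeping only the term $j=0$ in \eqref{Idef}, we get
\begin{equation}\label{wellV}
 c_0\int_V(\vp(t)-\ell)\,\omega^p\le I_V(\vp(t))-I_V(\ell)\le M_0+2.
\end{equation}

Choose coordinates $(z',z'')\in\mathbb C^k\times\mathbb C^p$ around a point of $V$ at which $N$ is smooth. We arrange that on a neighborhood of $\{|z'|\le1,\ |z''|\le1\}$ we have $N=V=\{z'=0\}$ and $\chi=\ddc g$ with $|g|\le1$. By \eqref{wellV} and Chebyshev's inequality, the set
\[
 \Sigma(t)=\{|z''|\le1:\ \vp(t,0,z'')\le C_0-M\}
\]
has Lebesgue measure at least $c_0$.

\emph{Step 2: the width of the well.} The second order computation of \cite{We,SW}, together with \eqref{lowermetric}, gives
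\[
 (\partial_t-L)\log\tr_\omega\chi(t)\le\Lambda,
\]
where $\Lambda\ge1$ depends only on $\omega$ and $\Theta_0$. Hence $|\Delta_\omega\vp(t)|\le Ce^{\Lambda t}$. As $\vp$ is bounded, elliptic estimates give $|\nabla\vp(t)|\le Ce^{\Lambda t}$. Here $C$ may depend on $\vp_0$, but $\Lambda$ does not.

For $z''\in\Sigma(t)$, consider the plurisubharmonic function $U(z')=g(z',z'')+\vp(t,z',z'')$. For large $t$, uniformly in $z''\in\Sigma(t)$,
\[
 U\le C_0+2-M\quad\text{for }|z'|\le e^{-2\Lambda t},\qquad U\ge-M_0-3\quad\text{for }|z'|=1.
\]
The first bound follows from the gradient estimate. The second follows from \eqref{reference} and the locally uniform convergence of $\vp(t)$ on $X\setminus N$.

\emph{Step 3: the mass of the well.} Let
\[
 W(z')=-\frac M4+\frac M4\max\Big\{\frac{\log|z'|}{2\Lambda t},-1\Big\}.
\]
For large $M$, the set $\{U<W\}$ is relatively compact in the unit ball and contains $\{|z'|\le e^{-2\Lambda t}\}$. The measure $(\ddc W)^k$ is carried by the sphere $\{|z'|=e^{-2\Lambda t}\}$, and its mass is a dimensional constant times $(M/(\Lambda t))^k$. By the comparison principle,
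\[
 \int_{\{U<W\}}(\ddc U)^k\ge\int_{\{U<W\}}(\ddc W)^k\ge c_0M^kt^{-k}.
\]
On $\{U<W\}$ we have $\vp(t)\le1-M/4$. Moreover, $\ddc U$ is the restriction of $\chi(t)$ to the slice, and \eqref{lowermetric} gives
\[
 \chi(t)^n\ge c_0\,\chi(t)^k\wedge(\ddc|z''|^2)^p.
\]
Integrating over $z''\in\Sigma(t)$ and using Fubini's theorem proves the lemma. \qed

\appendix
\section{Derivation of the adjoint identity}\label{a.adjoint}
Let $\Delta w=\tr_{\chi(t)}\ddc w$, which is symmetric with respect to $\mu(t)$. The integral $\int_X(\tr_{\chi_\vp}\omega)\,\chi_\vp^n=n\int_X\chi_\vp^{n-1}\wedge\omega$ does not depend on $\vp$. Differentiating it at $\vp(t)$ in the direction $w$ gives
\[
 0=-\int_XLw\,d\mu+\int_X(1-f)\,\Delta w\,d\mu,\qquad\text{so}\qquad\int_XLw\,d\mu=-\int_Xw\,\Delta f\,d\mu.
\]
Since $\partial_t\mu=(\Delta f)\mu$, this is \eqref{adjoint}.

\end{document}
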